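\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}

\title{Exhaustion of the curve graph from three curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every orientable surface $S$ of finite topological type and complexity at least $2$, we find three curves whose iterated rigid expansions exhaust the curve graph $\C(S)$. Two curves never do, so the minimum is three, whatever the genus and the number of punctures. We also determine the speed of the exhaustion: the number of expansions needed to reach a curve is comparable to the word length of a shortest mapping class carrying it to a fixed representative of its topological type.
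\end{abstract}

\section*{Introduction}

Let $S=S_{g,n}$ be a connected orientable surface of genus $g$, with $n$ punctures and no boundary. Its \emph{complexity} is $\xi(S)=3g-3+n$, and $\Mod(S)$ denotes its mapping class group. The \emph{curve graph} $\C(S)$, which goes back to Harvey \cite{Harvey}, has a vertex for each isotopy class of essential simple closed curves and an edge for each disjoint pair.

By the theorems of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo}, the automorphisms of $\C(S)$ come from homeomorphisms, apart from a few small surfaces. Aramayona and Leininger showed that this rigidity is already visible on finite subgraphs \cite{AL1}, and that finite rigid subgraphs exhaust $\C(S)$ \cite{AL2}. One of their tools is the following operation. A set of curves $B$ \emph{uniquely determines} a curve $\beta$ if $\beta$ is the only vertex adjacent to all of $B$. The \emph{rigid expansion} $Y^{1}$ of a set $Y$ is obtained by adding to $Y$ every curve uniquely determined by one of its subsets, and $Y^{k}$ is the result of doing this $k$ times. We call a finite set $Y$ a \emph{seed} if $\bigcup_{k}Y^{k}=\C(S)$.

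Hern\'andez Hern\'andez proved in \cite{HH1} that seeds exist when $g\geq3$, and used them in \cite{HH2} to study edge-preserving maps. In \cite{HH3} he extended their existence to all orientable surfaces with $\xi(S)\geq2$. More recently, Hern\'andez Hern\'andez and Hidber \cite{HHH} found seeds for closed non-orientable surfaces of genus at least $6$. All these seeds grow with the surface. The one in \cite{HH1} has size quadratic in $g$, the one in \cite{HH3} for $S_{0,n}$ has $n(n-2)$ curves, and the one in \cite{HHH} has $2g+1$ curves.

Our main result gives the exact minimum for orientable surfaces.

\begin{Theo}\label{ThmA}
Let $S$ be an orientable surface of finite topological type with $\xi(S)\geq2$. There is a set $Y$ of three curves such that $\bigcup_{k}Y^{k}=\C(S)$. No set of fewer than three curves has this property.
\end{Theo}

The hypothesis on $\xi(S)$ cannot be weakened, since in the remaining cases $\C(S)$ is either empty or infinite without edges. We do not treat non-orientable surfaces.

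The proof is divided into the case of complexity two (Section \ref{sec2}) and the case of higher complexity (Section \ref{sec3}). The latter is an induction. Suppose that $\{a,b,c\}$ is a seed for the complement of a curve $\alpha$, and that $a$ and $b$ fill this complement. We replace $c$ by a curve $\gamma$ that crosses $\alpha$. The curve $\alpha$ is recovered from $a$ and $b$, and then $c$ is recovered from $\alpha$ and $\gamma$, so the expansions contain the whole link of $\alpha$. We choose $\gamma$ so that they also contain a curve crossing $\alpha$ minimally, and a key lemma shows that this is enough to obtain every curve. The exhaustion theorems of \cite{HH1,HH3} are not used, so we also get a new proof that seeds exist.

Two ideas are borrowed. Induction on complexity, with $S_{0,5}$ and $S_{1,2}$ as the base, is the scheme of Luo \cite{Luo}. Translating a set by generators of $\Mod(S)$ is the method of \cite{HH1}; we need it for Theorem \ref{ThmA} only on $S_{0,5}$.

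That method also bounds the number of expansions needed to reach a curve. Fix a word length $|\cdot|$ on $\Mod(S)$, given by a finite generating set, and a finite set $R$ of curves that meets every $\Mod(S)$-orbit. Put
\[
\|\beta\|=\min\{|f| : f\in\Mod(S),\ \beta\in f(R)\}.
\]
The argument of \cite{HH1} reaches $\beta$ in a number of steps linear in $\|\beta\|$. In Section \ref{sec4} we show that no seed does better.

\begin{Theo}\label{ThmB}
Let $\xi(S)\geq2$ and let $Y$ be a seed. There is $K\geq1$ such that, for every curve $\beta$,
\[
\frac{\|\beta\|}{K}-K\ \leq\ \min\{k:\beta\in Y^{k}\}\ \leq\ K\|\beta\|+K.
\]
Moreover, the cardinality of $Y^{k}$ is bounded above and below by exponentially growing functions of $k$.
\end{Theo}

\section{Preliminaries}\label{sec1}

From now on $\xi(S)\geq2$. A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc, and $i(\cdot,\cdot)$ is the geometric intersection number. We say that $\alpha$ \emph{crosses} $\beta$ if $i(\alpha,\beta)>0$, and that it \emph{misses} $\beta$ otherwise. As in \cite{HH1}, two curves are \emph{disjoint} if they miss each other \textbf{and} are distinct. The link $\lk(\alpha)$ is the set of curves disjoint from $\alpha$, and the star $\st(\alpha)=\lk(\alpha)\cup\{\alpha\}$ is the set of curves that miss $\alpha$. We identify a set of curves with the subgraph it induces. The graph $\C(S)$ is connected \cite[Theorem 4.3]{FM}.

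We write $\beta=\langle B\rangle$ if $\bigcap_{x\in B}\lk(x)=\{\beta\}$, and we set
\[
Y^{0}=Y,\qquad Y^{k+1}=Y^{k}\cup\{\beta:\beta=\langle B\rangle\text{ for some }B\subset Y^{k}\},\qquad Y^{\omega}=\bigcup_{k}Y^{k}.
\]
These operations preserve inclusions and commute with graph isomorphisms. A set of curves is \emph{saturated} if it contains every curve uniquely determined by one of its finite subsets. If $Y$ is finite, then each $Y^{k}$ is finite and $Y^{\omega}$ is the smallest saturated set containing $Y$.

A \emph{subsurface} $V$ is a component of the complement of a set of pairwise disjoint curves, and $\partial V$ consists of those curves of the set that border $V$. We regard the ends of $V$ as punctures, so that $\C(V)$ is an induced subgraph of $\C(S)$. It is empty if $V$ is a thrice-punctured sphere and infinite otherwise. A curve \emph{cuts} $V$ if it belongs to $\C(V)$ or crosses a curve of $\partial V$. A set $F\subset\C(V)$ \emph{fills} $V$ if every curve of $\C(V)$ crosses an element of $F$. For $\xi(V)\geq1$ we use the following standard facts.
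\begin{itemize}
\item[(F1)] A curve that does not cut $V$ is disjoint from every curve of $\C(V)$.
\item[(F2)] Some finite set fills $V$. If $F$ fills $V$, then every curve that cuts $V$ crosses an element of $F$.
\item[(F3)] If $\xi(V)=1$, any two distinct curves of $\C(V)$ cross and fill $V$. Hence a curve that cuts $V$ misses at most one curve of $\C(V)$.
\end{itemize}

An \emph{outer} curve is one that bounds a twice-punctured disc; it \emph{encloses} those two punctures. A curve is \emph{standard} if $g\geq1$ and it is nonseparating, or if $g=0$ and it is outer. If $\alpha$ is standard, $S_{\alpha}$ denotes the component of $S\setminus\alpha$ of complexity $\xi(S)-1$. It is homeomorphic to $S_{g-1,n+2}$ if $g\geq1$ and to $S_{0,n-1}$ if $g=0$. We call its new punctures the \emph{sides} of $\alpha$. We have $\lk(\alpha)=\C(S_{\alpha})$, and $\alpha$ is the only curve that does not cut $S_{\alpha}$.

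Two standard curves are \emph{dual} if their intersection number is $1$ when $g\geq1$, and $2$ when $g=0$. In genus zero we identify an outer curve with the arc joining its two punctures inside the disc it bounds. Disjoint outer curves correspond to disjoint arcs with no common endpoint. Dual ones correspond to arcs that share one endpoint and are otherwise disjoint. By the change of coordinates principle \cite[Section 1.3]{FM}, any two ordered dual pairs in $S$ differ by a homeomorphism.

Dual curves $\alpha,\delta$ fill a subsurface $T(\alpha,\delta)$ of complexity $1$ with a single boundary curve. It is a one-holed torus if $g\geq1$ and a disc with three punctures if $g=0$. By (F1) and (F3) we have:
\begin{itemize}
\item[(F4)] A curve that crosses one of two dual curves $\alpha,\delta$, and is disjoint from the other, crosses $\partial T(\alpha,\delta)$.
\end{itemize}
A \emph{chain} is a triple $(\alpha,\delta,c)$ in which $\alpha$ and $c$ are disjoint and $\delta$ is dual to both. Any two disjoint standard curves $\alpha,c$ are the ends of a chain. Indeed, if $g=0$ we join an endpoint of one arc to an endpoint of the other. If $g\geq1$ we join the two sides of $\alpha$ to the two sides of $c$ by two disjoint arcs in $S\setminus(\alpha\cup c)$.

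The first lemma is the lower bound in Theorem \ref{ThmA}.

\begin{Lema}\label{two}
If $Y$ has at most two elements, then $Y^{\omega}$ has at most three.
\end{Lema}
\begin{proof}
The common link of a set of pairwise disjoint curves is empty or infinite. So a set that uniquely determines a curve contains two curves that cross. Thus $Y^{\omega}=Y$ unless $Y=\{a,b\}$, where $a$ crosses $b$ and $c=\langle a,b\rangle$ exists. In that case $a,b$ is the only crossing pair in $\{a,b,c\}$, and a set containing this pair can determine only $c$.
\end{proof}

The second lemma lets us carry out expansions inside a subsurface.

\begin{Lema}\label{restrict}
Let $Z$ be saturated, let $\gamma\in Z$, and let $V$ be a component of $S\setminus\gamma$ with $\xi(V)\geq2$. If $S\setminus\gamma$ has a second component $V'$, suppose that $\C(V')\subset Z$. Then $Z\cap\C(V)$ is saturated in $\C(V)$.
\end{Lema}
\begin{proof}
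Let $F\subset\C(V')$ be a finite set filling $V'$, with $F=\varnothing$ if $V'$ does not exist or contains no curves. The common link of $F\cup\{\gamma\}$ is $\C(V)$. So if $\beta=\langle B\rangle$ in $\C(V)$, then $\beta=\langle B\cup F\cup\{\gamma\}\rangle$ in $\C(S)$.
\end{proof}

The third is a well-known consequence of the work of Masur and Minsky.

\begin{Lema}\label{generic}
Let $V$ be a subsurface with $\xi(V)\geq1$, let $x$ be a curve that cuts $V$, and let $F$ be a finite set of curves that cut $V$. There is a homeomorphism $f$ of $S$, supported in $V$ and fixing each puncture, such that no curve cutting $V$ misses both $f(x)$ and an element of $F$.
\end{Lema}
\begin{proof}
Each curve that cuts $V$ has a nonempty projection to the curve graph of $V$, which is replaced by the Farey graph if $\xi(V)=1$. The projection is equivariant under homeomorphisms supported in $V$. There is a constant $M$ such that, for two such curves that miss each other, the union of their projections has diameter at most $M$ \cite[Section 2.3]{MM2}. A pseudo-Anosov class of $V$ acts on this graph with unbounded orbits (see \cite{MM1}; for the Farey graph this is classical). So it has a power $f$, fixing the ends of $V$, that moves the projection of $x$ to distance more than $2M$ from the projections of all the elements of $F$.
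\end{proof}

Finally, the quotients by the hyperelliptic involutions induce isomorphisms
\begin{equation}\label{iso}
\C(S_{0,5})\cong\C(S_{1,2}),\qquad \C(S_{0,6})\cong\C(S_{2,0}),
\end{equation}
which send a curve to a component of its preimage \cite[Lemma 2.1]{Luo}.

\section{Complexity two case}\label{sec2}

In this section we find a seed of three curves for $S_{0,5}$, and we deduce the base case of the key lemma of Section \ref{sec3}.

Place the punctures $v_{0},\dots,v_{4}$ in cyclic order on the equator of a sphere, with indices modulo $5$. Let $s_{j}$ be the equatorial arc from $v_{j}$ to $v_{j+1}$. Let $d_{j}^{+}$ and $d_{j}^{-}$ be the arcs from $v_{j-1}$ to $v_{j+1}$ through the northern and the southern hemisphere. As curves, the following pairs are disjoint:
\[
\{s_{j},s_{j+2}\},\qquad\{d_{j}^{\pm},s_{j+2}\},\qquad\{d_{j}^{\pm},d_{j+1}^{\mp}\}.
\]
These fifteen curves form the seed used for $S_{0,5}$ in \cite{HH3}; we call this set $X$. By (F3), two distinct curves of $S_{0,5}$ have at most one common neighbour. So whenever they have one, they determine it uniquely.

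\begin{Teo}\label{tripod}
For each $j$, the set $Y_{j}=\{s_{j-1},s_{j},d_{j+1}^{+}\}$ is a seed of $S_{0,5}$.
\end{Teo}
\begin{proof}
Let $\rho$ be the rotation with $\rho(v_{j})=v_{j+1}$. Since $Y_{j}=\rho^{j}(Y_{0})$, it is enough to consider $Y_{0}=\{s_{4},s_{0},d_{1}^{+}\}$. Let $Z=Y_{0}^{\omega}$. We have
\[
s_{2}=\langle s_{0},s_{4}\rangle,\qquad s_{3}=\langle s_{0},d_{1}^{+}\rangle,\qquad s_{1}=\langle s_{3},s_{4}\rangle,\qquad d_{j+1}^{\mp}=\langle d_{j}^{\pm},s_{j+3}\rangle .
\]
As $5$ is odd, repeated use of the last equality, starting at $d_{1}^{+}$, produces all ten curves $d_{j}^{\pm}$. Thus $Z=X^{\omega}$, and so $\rho(Z)=Z$.

Let $\eta$ be the half-twist along $s_{3}$. It fixes $s_{0}$ and $d_{1}^{+}$, and $\{\eta(s_{4}),\eta^{-1}(s_{4})\}=\{d_{4}^{+},d_{4}^{-}\}$. Hence $\eta^{\pm1}(Y_{0})\subset Z$, and therefore $\eta^{\pm1}(Z)\subset Z$. The conjugates of $\eta$ by the powers of $\rho$ are the half-twists along the $s_{j}$, which generate $\Mod(S_{0,5})$ \cite[Section 5.1.3]{FM}. This group preserves $Z$ and is transitive on curves, so $Z=\C(S_{0,5})$.
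\end{proof}

\begin{Cor}\label{base}
Let $\xi(S)=2$ and let $Z$ be saturated. Suppose that $Z$ contains either $\st(\alpha)\cup\{\delta\}$ for two dual curves $\alpha,\delta$, or the stars of two disjoint curves. Then $Z=\C(S)$.
\end{Cor}
\begin{proof}
Let $S=S_{0,5}$. Up to homeomorphism the dual pair is $(s_{3},s_{4})$ and the disjoint pair is $(s_{3},s_{1})$. Since $Y_{0}\subset\st(s_{3})\cup\{s_{4}\}\subset\st(s_{3})\cup\st(s_{1})$, Theorem \ref{tripod} applies.

For $S_{1,2}$ we use \eqref{iso}. The statement about two stars is invariant under graph isomorphisms. For the other statement, take two arcs that join branch points, share one endpoint and are otherwise disjoint. They lift to a dual pair of $S_{1,2}$, and every dual pair is a homeomorphic image of this one.
\end{proof}

\section{Higher complexity case}\label{sec3}

Subsection \ref{sub31} states the result for $\xi(S)\geq3$ and reduces it to two claims. Subsection \ref{sub32} proves the key lemma, Subsection \ref{sub33} constructs an auxiliary curve, and Subsections \ref{sub34} and \ref{sub35} prove the claims.

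\subsection{Statement and proof of Theorem \ref{main}}\label{sub31}

For the induction we need seeds with some extra properties. An ordered triple of curves $(a,b,c)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\{a,b,c\}$ is a seed;
\item[(A2)] $a$ and $b$ fill $S$, and $b$ crosses $c$;
\item[(A3)] when $g\neq1$, both $a$ and $c$ are standard; when $g=1$, the curve $a$ is outer, and $c$ is either nonseparating or an outer curve enclosing the same punctures as $a$.
\end{itemize}

\begin{Teo}\label{main}
If $\xi(S)\geq3$ and $S\neq S_{2,0}$, then $S$ has an admissible triple.
\end{Teo}

We split the proof as follows.

\medskip
\noindent\textbf{Claim 1:} $S_{0,6}$ and $S_{1,3}$ have admissible triples.

\noindent\textbf{Claim 2:} If $\xi(S)\geq4$, $\alpha$ is standard and $S_{\alpha}$ has an admissible triple, then $S$ has one.

\begin{proof}[\textbf{Proof of Theorem \ref{main}, assuming the claims}]
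The surfaces of complexity $3$ are $S_{0,6}$, $S_{1,3}$ and $S_{2,0}$. The surface $S_{\alpha}$ has complexity $\xi(S)-1$, and it has punctures, so it is not $S_{2,0}$. The theorem follows by induction on $\xi(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmA}}]
Theorems \ref{tripod} and \ref{main} give a seed of three curves for every surface other than $S_{1,2}$ and $S_{2,0}$. The isomorphisms \eqref{iso} give one for these two. By Lemma \ref{two} there is no smaller seed.
\end{proof}

Both claims rest on the following key lemma.

\begin{Lema}\label{key}
Let $\xi(S)\geq2$ and let $\alpha,\delta$ be dual. The only saturated set containing $\st(\alpha)\cup\{\delta\}$ is $\C(S)$.
\end{Lema}

\subsection{Proof of Lemma \ref{key}}\label{sub32}

We first prove a version with two stars, in which the topological types of the curves play no role.

\begin{Lema}\label{stars}
Let $\xi(S)\geq2$. If a saturated set $Z$ contains the stars of two disjoint curves, then $Z=\C(S)$.
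\end{Lema}
\begin{proof}
We use induction on $\xi(S)$, starting from Corollary \ref{base}. Let $\xi(S)\geq3$, and let $G$ be the set of curves whose star is contained in $Z$. We first show that
\begin{equation}\label{triangle}
\text{if $\alpha,\beta,\gamma$ are pairwise disjoint and $\alpha,\beta\in G$, then $\gamma\in G$.}
\end{equation}
Note that $\gamma\in\st(\alpha)\subset Z$. If $\alpha$ and $\beta$ lie in different components of $S\setminus\gamma$, then every curve of $\st(\gamma)$ misses one of them, and we are done. Otherwise they lie in the same component $V$, and $2\leq\xi(V)<\xi(S)$. The curves in the other component, if there is one, miss $\alpha$ and so belong to $Z$. By Lemma \ref{restrict}, $Z\cap\C(V)$ is saturated in $\C(V)$. It contains the stars of $\alpha$ and $\beta$ in $\C(V)$, so $\C(V)\subset Z$ by induction. This proves \eqref{triangle}.

Every link in $\C(S)$ is connected, because it is either the curve graph of a surface of complexity $\xi(S)-1\geq2$ or the join of two nonempty graphs. Hence, by \eqref{triangle}, if $\alpha\in G$ has one neighbour in $G$, then all its neighbours are in $G$. Each of those in turn has a neighbour in $G$, namely $\alpha$. Since $G$ contains an edge and $\C(S)$ is connected, $G=\C(S)$.
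\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
Again we use induction, starting from Corollary \ref{base}. Let $\xi(S)\geq3$ and let $Z$ be a saturated set containing $\st(\alpha)\cup\{\delta\}$. If $g\geq2$, the complement of $T(\alpha,\delta)$ contains a nonseparating curve $\beta$. If $g\leq1$, this complement is a disc with at least three punctures, and we take an outer curve $\beta$ in it. In both cases $\beta\in\lk(\alpha)\subset Z$.

Let $V$ be the component of $S\setminus\beta$ that contains $T(\alpha,\delta)$. Then $\xi(V)=\xi(S)-1$, $\lk(\beta)=\C(V)$, and $\alpha,\delta$ are dual in $V$. By Lemma \ref{restrict} and the induction hypothesis, $\C(V)\subset Z$. Thus $Z$ contains the stars of the disjoint curves $\alpha$ and $\beta$, and Lemma \ref{stars} finishes the proof.
\end{proof}

\subsection{An auxiliary curve}\label{sub33}

The next lemma produces a single curve $\gamma$ from which several others can be recovered.

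\begin{Lema}\label{aux}
Let $\xi(S)\geq3$, let $\delta,c$ be dual, and put $T=T(\delta,c)$ and $\tau=\partial T$. Let $W$ be the other component of $S\setminus\tau$, let $\gamma_{0}\in\C(W)$, and let $F$ be a finite set of curves that cross $\tau$. There is a curve $\gamma\in\C(W)$, the image of $\gamma_{0}$ under a homeomorphism of $S$ fixing each puncture, such that for every $x\in F$:
\begin{itemize}
\item[(i)] if $x$ misses a curve $\beta\in\C(T)$, then $\beta=\langle x,\gamma\rangle$;
\item[(ii)] if $x$ crosses every curve of $\C(T)$, then $x$ and $\gamma$ fill $S$.
\end{itemize}
\end{Lema}
\begin{proof}
The elements of $F$ cut both $T$ and $W$. Apply Lemma \ref{generic} to $W$, $\gamma_{0}$ and $F$, and let $\gamma=f(\gamma_{0})$. A curve that misses both $\gamma$ and $x\in F$ does not cut $W$. It is not $\tau$, since $x$ crosses $\tau$, so it belongs to $\C(T)$. This proves (ii). In (i), the curve $\beta$ is disjoint from $x$ and from $\gamma$, and by (F3) it is the only curve of $\C(T)$ that misses $x$.
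\end{proof}

We shall apply the lemma to a chain $(\alpha,\delta,c)$, with the notation
\[
\epsilon=\partial T(\alpha,\delta),\qquad T=T(\delta,c),\qquad\tau=\partial T.
\]
By (F4), $\alpha$ crosses $\tau$ and $c$ crosses $\epsilon$. Since $\epsilon$ is disjoint from $\delta$, another use of (F4) shows that $\epsilon$ crosses $\tau$.

\subsection{Proof of Claim 1: the surfaces $S_{0,6}$ and $S_{1,3}$}\label{sub34}

Let $S$ be one of these surfaces and fix a chain $(\alpha,\delta,c)$. Then $S_{\alpha}\cong S_{0,5}$. The curve $c$ meets $T(\alpha,\delta)$ in one arc and crosses the separating curve $\epsilon$, so $i(\epsilon,c)=2$. Hence $\epsilon$ and $c$ are dual in $S_{\alpha}$, and we may identify $S_{\alpha}$ with the sphere of Section \ref{sec2} in such a way that
\[
\epsilon=s_{0},\qquad c=s_{1}.
\]
The twice-punctured disc bounded by $s_{0}$ is $T(\alpha,\delta)\cap S_{\alpha}$, so $v_{2},v_{3},v_{4}$ are punctures of $S$. Moreover, $v_{0}$ is a side of $\alpha$. Indeed, if $g=1$ the sides of $\alpha$ are $v_{0}$ and $v_{1}$. If $g=0$ the side of $\alpha$ is one of these two punctures, and it is not $v_{1}$ because $s_{1}$ is outer in $S$.

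\medskip
\noindent\textbf{Part 1: the curve $b$.} Put $w=d_{2}^{+}$, which encloses $v_{1}$ and $v_{3}$. Let $V$ be the component of $S_{\alpha}\setminus w$ with punctures $v_{0},v_{2},v_{4}$. Then $\xi(V)=1$ and $\partial V=\{\alpha,w\}$, and the only curves of $S$ that do not cut $V$ are $\alpha$ and $w$. The curves $s_{2}$ and $\tau$ cut $V$, because $s_{2}$ crosses $w$ and $\tau$ crosses $\alpha$. By Lemma \ref{generic} there is $b\in\C(V)$ such that
\begin{equation}\label{choiceb}
\text{a curve that misses $b$ and one of $s_{2},\tau$ is equal to $\alpha$ or to $w$.}
\end{equation}
It follows that $b$ crosses $s_{2}$ and, as $w$ crosses $s_{2}$, that $\alpha=\langle s_{2},b\rangle$.

By (F3), the only curve of $\C(T)\cup\{\tau\}$ that misses $\alpha$ is $s_{1}$. So neither $\alpha$ nor $w$ belongs to $\C(T)\cup\{\tau\}$. All the curves of this set miss $\tau$, and therefore, by \eqref{choiceb}, all of them cross $b$.

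\medskip
\noindent\textbf{Part 2: the curve $\gamma$.} The curves $s_{2}$ and $s_{3}$ lie outside $T(\alpha,\delta)$, so they are disjoint from $\delta$. Since $s_{2}$ crosses $c=s_{1}$, it crosses $\tau$ by (F4). Thus we can apply Lemma \ref{aux} with $F=\{\alpha,s_{2},b\}$. Here $W$ is a disc with three punctures. We take $\gamma_{0}$ to be an outer curve in $W$, enclosing $v_{2}$ and $v_{3}$ if $g=1$. The resulting curve $\gamma$ satisfies
\[
s_{1}=\langle\alpha,\gamma\rangle,\qquad\delta=\langle s_{2},\gamma\rangle,\qquad\gamma\text{ and }b\text{ fill }S.
\]
As $s_{2}$ is an outer curve of $S$ enclosing $v_{2}$ and $v_{3}$, the triple $(\gamma,b,s_{2})$ satisfies (A2) and (A3).

\medskip
\noindent\textbf{Part 3: the expansions.} Let $Z=\{\gamma,b,s_{2}\}^{\omega}$. By the equalities above, $Z$ contains $\alpha$, $s_{1}$ and $\delta$. A curve disjoint from both $\alpha$ and $\delta$ is either $s_{0}$ or a neighbour of $s_{0}$ in $\C(S_{\alpha})$. Among these, only $s_{3}$ is disjoint from $s_{1}$. Hence $s_{3}=\langle\alpha,\delta,s_{1}\rangle\in Z$.

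By Lemma \ref{restrict}, $Z\cap\C(S_{\alpha})$ is saturated in $\C(S_{\alpha})$. In that graph,
\[
s_{0}=\langle s_{2},s_{3}\rangle,\qquad s_{4}=\langle s_{1},s_{2}\rangle,\qquad d_{2}^{+}=\langle s_{4},b\rangle,
\]
where $b\neq s_{4}$ because $b$ crosses $s_{2}$. So $Z$ contains $Y_{1}=\{s_{0},s_{1},d_{2}^{+}\}$, and Theorem \ref{tripod} gives $\st(\alpha)\subset Z$. Since $\delta\in Z$, Lemma \ref{key} gives $Z=\C(S)$. Therefore $(\gamma,b,s_{2})$ is admissible. \qed

\subsection{Proof of Claim 2: the inductive step}\label{sub35}

Let $\xi(S)\geq4$, and let $(a,b,c)$ be an admissible triple of $S_{\alpha}$.

\medskip
\noindent\textbf{Part 1: making $a$ and $c$ standard in $S$.} The homeomorphisms of $S_{\alpha}$ preserve admissibility and realize every permutation of its punctures. So we are free to decide which punctures are the sides of $\alpha$. Note that, when $g\geq1$, a curve of $S_{\alpha}$ is nonseparating in $S$ if it is nonseparating in $S_{\alpha}$ or if it separates the two sides of $\alpha$. Using (A3), we choose as follows.
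\begin{itemize}
\item If $g=0$, then $S_{\alpha}$ is a sphere with at least six punctures, and $a,c$ are outer in it. We take a puncture enclosed by neither.
\item If $g=1$, then again $S_{\alpha}$ is a sphere with at least six punctures, and $a,c$ are outer in it. If some puncture is enclosed by both curves, we take it together with a puncture enclosed by neither. Otherwise we take one puncture enclosed by $a$ and one enclosed by $c$.
\item If $g=2$, then $S_{\alpha}$ is a torus with at least three punctures. We take one puncture that is enclosed by $a$ and one that is not.
\item If $g\geq3$, we take any two punctures.
\end{itemize}
In every case $a$ and $c$ are standard in $S$.

\medskip
\noindent\textbf{Part 2: the curve $\delta$.} Choose a chain $(\alpha,\delta_{0},c)$ and put $\tau_{0}=\partial T(\delta_{0},c)$. There is a component $V$ of $S\setminus(\alpha\cup c)$ with $\xi(V)\geq1$ and $\partial V=\{\alpha,c\}$. If $g=0$, it is the complement of the two twice-punctured discs. If $g\geq1$, every component borders both curves, and the complexities of the components add up to $\xi(S)-2$.

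The curve $b$ cuts $V$ because it crosses $c$, and $\tau_{0}$ cuts $V$ because it crosses $\alpha$. Apply Lemma \ref{generic} to $V$, $\tau_{0}$ and $\{b\}$, and let $\delta=f(\delta_{0})$. Since $f$ fixes $\alpha$ and $c$, the triple $(\alpha,\delta,c)$ is a chain. With the notation of Subsection \ref{sub33} we have $\tau=f(\tau_{0})$, so every curve that cuts $V$ and misses $\tau$ crosses $b$. This applies to $\tau$ itself. It also applies to each curve of $\C(T)$ other than $c$, since such a curve crosses $c$. Finally, $c$ crosses $b$ by (A2). Hence $b$ crosses every curve of $\C(T)\cup\{\tau\}$.

\medskip
\noindent\textbf{Part 3: the curve $\gamma$.} Apply Lemma \ref{aux} with $F=\{\alpha,\epsilon,b\}$. If $g\geq2$ we take $\gamma_{0}$ to be nonseparating. If $g\leq1$, then $W$ is a disc with at least four punctures, and we take $\gamma_{0}$ to be outer. The resulting curve $\gamma$ satisfies
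\[
c=\langle\alpha,\gamma\rangle,\qquad\delta=\langle\epsilon,\gamma\rangle,\qquad\gamma\text{ and }b\text{ fill }S.
\]
The curve $b$ crosses $a$, because these two curves fill $S_{\alpha}$, and $a$ is standard in $S$. So the triple $(\gamma,b,a)$ satisfies (A2) and (A3).

\medskip
\noindent\textbf{Part 4: the expansions.} Let $Z=\{\gamma,b,a\}^{\omega}$. By (F2), a curve disjoint from $a$ and $b$ does not cut $S_{\alpha}$. Thus $\alpha=\langle a,b\rangle\in Z$, and then $c=\langle\alpha,\gamma\rangle\in Z$. By Lemma \ref{restrict}, $Z\cap\C(S_{\alpha})$ is saturated in $\C(S_{\alpha})$. It contains the seed $\{a,b,c\}$, so $\st(\alpha)\subset Z$. In particular $\epsilon\in Z$, and hence $\delta=\langle\epsilon,\gamma\rangle\in Z$. Lemma \ref{key} gives $Z=\C(S)$, so $(\gamma,b,a)$ is admissible. \qed

\section{Speed of the exhaustion}\label{sec4}

In this section $Y$ is a fixed seed. Subsection \ref{sub41} recalls what we need about subsurface projections and proves Theorem \ref{ThmB} from a technical lemma. Subsection \ref{sub42} proves that lemma.

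\subsection{Proof of Theorem \ref{ThmB}}\label{sub41}

A \emph{domain} is either a subsurface of positive complexity, possibly $S$ itself, or an annular neighbourhood of a curve. In the second case the boundary of the domain is that curve, and a curve \emph{cuts} the domain if it crosses it. Two domains \emph{overlap} if a boundary curve of one crosses a boundary curve of the other.

Fix a complete clean marking $\mu$ of $S$, in the sense of \cite{MM2}. If each of $x,y$ is either $\mu$ or a multicurve cutting the domain $W$, then $d_{W}(x,y)$ denotes the diameter of the union of their projections to $W$. It satisfies the triangle inequality. There are constants $M,N\geq1$ with the following properties.
\begin{itemize}
\item[(P1)] If two multicurves $x,y$ cut $W$ and do not cross, then $d_{W}(x,y)\leq M$ \cite[Sections 2.3 and 2.4]{MM2}.
\item[(P2)] If $V$ and $W$ overlap, and $x$ is either $\mu$ or a curve cutting both, then
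\[
\min\{d_{V}(x,\partial W),\,d_{W}(x,\partial V)\}\leq M.
\]
This is Behrstock's inequality \cite[Theorem 4.3]{Beh}.
\item[(P3)] The domains can be partitioned into $N$ families so that distinct domains in the same family overlap \cite[Proposition 5.8]{BBF}.
\item[(P4)] For every sufficiently large $L$ there is $A$ such that $\|\beta\|\leq A+A\sum_{W}d_{W}(\mu,\beta)$ for all curves $\beta$. The sum is over the finitely many domains $W$ cut by $\beta$ with $d_{W}(\mu,\beta)\geq L$.
\end{itemize}
Property (P4) comes from the estimate in \cite[Proposition 3.1]{BKMM} for the distance from $\mu$ to the set of markings that have $\beta$ as a base curve. That distance is comparable to $\|\beta\|$, up to additive and multiplicative constants, because $\Mod(S)$ acts properly and cocompactly on the marking graph.

Projection distances are bounded in terms of intersection numbers, and $Y$ is finite. So we may enlarge $M$ to ensure that
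\begin{equation}\label{start}
d_{W}(\mu,y)\leq M\quad\text{whenever $y\in Y$ cuts $W$.}
\end{equation}

\begin{Lema}\label{sum}
Let $\beta\in Y^{k}$, and let $\Omega$ be a finite family of pairwise overlapping domains, each cut by $\beta$ and satisfying $d_{W}(\mu,\beta)\geq12M$. Then $\sum_{W\in\Omega}d_{W}(\mu,\beta)\leq2Mk$.
\end{Lema}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmB}, assuming the lemma}]
Take $L\geq12M$ in (P4), and apply Lemma \ref{sum} within each family of (P3). We get $\|\beta\|\leq A+2AMNk$ for all $\beta\in Y^{k}$, which is the lower bound.

For the upper bound we argue as in \cite{HH1}. Choose $m\geq1$ such that $Y^{m}$ contains $R$ and contains $h^{\pm1}(Y)$ for every generator $h$. Then $h^{\pm1}(Y^{j})\subset Y^{j+m}$ for all $j$. Consequently $f(R)\subset f(Y^{m})\subset Y^{m+m|f|}$ for every $f\in\Mod(S)$.

The lower bound shows that $Y^{k}$ has at most exponentially many elements. Conversely, every $f$ with $|f|\leq r$ restricts to a map $Y\to Y^{mr}$. Two mapping classes with the same restriction agree on $Y^{\omega}=\C(S)$, and the kernel of the action of $\Mod(S)$ on $\C(S)$ has order at most $2$ (see \cite[Section 1]{Luo}). So the ball of radius $r$ in $\Mod(S)$ has at most $2(\#Y^{mr})^{\#Y}$ elements. These balls grow exponentially, since $\Mod(S)$ contains a free group of rank two \cite[Section 3.5]{FM}. Hence $\#Y^{k}$ grows at least exponentially.
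\end{proof}

\subsection{Proof of Lemma \ref{sum}}\label{sub42}

We go back from $\beta$ towards $Y$, one expansion at a time, and follow a single domain of $\Omega$ at each stage. The ordering of the domains is the usual one given by (P2); compare \cite{BKMM}.

\medskip
\noindent\textbf{Part 1: going back one expansion.} \emph{Suppose that $x\in Y^{j}$ cuts a domain $W$ and that $d_{W}(\mu,x)>M$. Then $j\geq1$, and some $x'\in Y^{j-1}$ cuts $W$ and satisfies $d_{W}(\mu,x')\geq d_{W}(\mu,x)-M$.}

By \eqref{start} we have $j\geq1$. If $x\in Y^{j-1}$ we take $x'=x$. Otherwise $x=\langle B\rangle$ with $B\subset Y^{j-1}$, and by (P1) it suffices to find an element of $B$ that cuts $W$.

Suppose that there is none. If $W$ is not an annulus, then by (F1) the infinitely many curves of $\C(W)$ all lie in the common link of $B$, which is impossible. If $W$ is an annulus with core $z$, then $z$ crosses $x$, so $z\neq x$ and $z\notin B$. Thus $z$ is a second curve in the common link of $B$, which is again impossible.

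\medskip
\noindent\textbf{Part 2: changing domain.} For distinct $V,W\in\Omega$, write $V\prec W$ if $d_{W}(\mu,\partial V)\leq M$. By (P2), at least one of $V\prec W$ and $W\prec V$ holds. So $\Omega$ can be listed as $W_{1},\dots,W_{l}$ with $W_{i-1}\prec W_{i}$ for all $i>1$. To see this, add the domains one at a time, placing each new domain $U$ just before the first listed $W$ with $U\prec W$, or at the end if there is none. Put $D_{i}=d_{W_{i}}(\mu,\beta)$.

\emph{Suppose that $i>1$, that $x$ cuts $W_{i}$, and that $d_{W_{i}}(\mu,x)>2M$. Then $x$ cuts $W_{i-1}$ and $d_{W_{i-1}}(\mu,x)\geq D_{i-1}-2M$.}

Indeed, $W_{i-1}\prec W_{i}$ gives $d_{W_{i}}(x,\partial W_{i-1})>M$. By (P1), $x$ crosses $\partial W_{i-1}$, so it cuts $W_{i-1}$. By (P2), $d_{W_{i-1}}(x,\partial W_{i})\leq M$. The same argument applies to $\beta$ in place of $x$, and hence $d_{W_{i-1}}(x,\beta)\leq2M$.

\medskip
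\noindent\textbf{Part 3: counting.} Let $t_{i}=\lfloor D_{i}/M\rfloor-5$. Since $D_{i}\geq12M$, we have $t_{i}\geq D_{i}/(2M)$. Suppose that $x\in Y^{j}$ cuts $W_{i}$ and that $d_{W_{i}}(\mu,x)\geq D_{i}-2M$. Then Part 1 can be applied $t_{i}$ times. It shows that $j\geq t_{i}$, and it yields a curve $x'\in Y^{j-t_{i}}$ that cuts $W_{i}$ and satisfies
\[
d_{W_{i}}(\mu,x')\geq D_{i}-2M-t_{i}M\geq3M.
\]
If $i>1$, Part 2 shows that $x'$ satisfies the same assumption for $W_{i-1}$. Starting with $x=\beta$, $j=k$ and $i=l$, we obtain
\[
k\ \geq\ \sum_{i=1}^{l}t_{i}\ \geq\ \frac{1}{2M}\sum_{i=1}^{l}D_{i},
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{AL1} J. Aramayona and C. J. Leininger, \emph{Finite rigid sets in curve complexes}, J. Topol. Anal. 5 (2013), 183--203.

\bibitem{AL2} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016), 257--283.

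\bibitem{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem{BKMM} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012), 781--888.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 1--64.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Harvey} W. J. Harvey, \emph{Boundary structure of the modular group}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton University Press, 1981, 245--251.

\bibitem{HH1} J. Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, Glasg. Math. J. 61 (2019); arXiv:1611.08010.

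\bibitem{HH2} J. Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, Topology Appl. 246 (2018); arXiv:1611.08328.

\bibitem{HH3} J. Hern\'andez Hern\'andez, \emph{Graph morphisms and exhaustion of curve graphs of low-genus surfaces}, arXiv:2307.15161.

\bibitem{HHH} J. Hern\'andez Hern\'andez and C. E. Hidber, \emph{Exhaustion of $\mathcal{C}(N)$ via rigid expansions}, arXiv:2603.14736.

\bibitem{Ivanov} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem{Korkmaz} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{Luo} F. Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000), 283--298.

\bibitem{MM1} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

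\bibitem{MM2} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\end{thebibliography}

\end{document}
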